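\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{String-Mediated Melting with the Full Elastic Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the free energy of a three-dimensional ensemble of dislocations that interact through their full elastic fields. The crystal is simple cubic, and the result becomes exact, with a proven error bound, when the shear constant $C_{44}$ is small compared to the Young modulus $Y$. No screening law is assumed and no parameter is fitted. In this limit melting is of first order and occurs at $k_BT_m=(C_{44}v/2\pi^2)\,W(Y/2g_mC_{44})$, where $v$ is the atomic volume, $W$ is the Lambert function, and $g_m$ is a pure number between 0.27 and 0.314. We also obtain the latent heat of fusion. Translational and orientational order vanish together and discontinuously, with no intermediate phase.
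\end{abstract}

\noindent{\it Key words:} melting, dislocation, elastic interaction, first-order transition

\noindent PACS: 05.50.+q, 61.72.Bb, 61.72.Lk, 64.70.Dv

\section{Introduction}

The idea that a crystal melts by filling up with dislocations is more than 70 years old \cite{Mott}. Mizushima \cite{Miz} observed that dislocations screen one another. At density $\rho$ this suggests an energy density of the form $-\rho\ln\rho$, and hence a first-order transition. Approximate treatments of the screening were later given by Edwards and Warner \cite{EW} and by Yamamoto and Izuyama \cite{YI}.

Burakovsky, Preston and Silbar \cite{BPS} combined this energy with the statistics of independent loops on a lattice of coordination number $z$. They found the melting temperature and molar latent heat
\[
k_BT_m=\frac{Gv}{4\pi\ln(z-1)},\qquad L_m=\frac{\ln(z-1)}{2}\,RT_m, \tag{1}
\]
where $G$ is the shear modulus and $v$ the atomic volume. These relations describe many elements to about 20\%. However, the order of the transition is a consequence of the assumed screening law, and the density at melt is fitted to data. The authors name the free energy of a dense, fully interacting ensemble as an unsolved problem. They also leave open whether melting passes through an orientationally ordered phase. The recent theory of Zaccone and Samwer \cite{ZS} still treats the loops as non-interacting.

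The full interaction is contained in Kleinert's lattice model of defect melting \cite{Kl}. The evidence for a first-order transition in that model comes from matching truncated high- and low-temperature expansions and from simulations \cite{Kl,MC}. For related models, Bauerschmidt {\it et al.} \cite{Bau} and Giuliani and Theil \cite{GT} have proved order at low temperature, where dislocations are dilute. We know of no controlled solution that reaches the melting point.

In this paper we give such a solution for Kleinert's model in the limit of large elastic anisotropy, $\xi\equiv Y/2C_{44}\to\infty$. The limit is natural for a simple cubic crystal, since nearest-neighbor central forces contribute to $Y$ but not to $C_{44}$. Simple cubic polonium is indeed calculated to be extremely anisotropic \cite{Po}. We show that
\[
k_BT_m=\frac{C_{44}v}{2\pi^2}\,s_m,\qquad L_m\simeq c\,\frac{s_m^2}{\xi}\,RT_m,\qquad s_me^{s_m}=\frac{\xi}{g_m},
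\]
with constants $0.27\le g_m<0.314$ and $0.28<c<1.12$ that do not depend on the material. As in the Lebowitz--Penrose theory of condensation \cite{LP}, the thermodynamic limit is taken first and the large parameter is sent to infinity afterwards.

The model is soluble because each row of atoms is stiff over many lattice spacings and is crossed by many other rows, so that it feels a self-averaging field. Similar mean-field ideas have been used for coupled chains \cite{SIP}, crossed superconducting wires \cite{VILF}, and dipole-conserving bosons \cite{LHS}. What is new here is the reduction of the dislocation problem with an error bound, and the proof that the reduced problem has a direct first-order transition from crystal to liquid.

Section 2 defines the ensemble and collects three inequalities. The free energy is derived in Section 3, the melting relation in Section 4, and the latent heat in Section 5. The two phases are identified in Section 6, and Section 7 discusses the scope of the results.

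\section{Statistical mechanics of interacting dislocations on a lattice}

Take the sites $x\in\{1,\dots,N\}^3$ of a cubic lattice with spacing $b$ and $v=b^3$. Write the displacements as $b\,\theta_i(x)/2\pi$, with $0\le\theta_i<2\pi$. The component $\theta_i$ is also defined on the boundary plane $x_i=0$. The energy is that of linear elasticity with integer slip \cite{Kl}:
\[
H=\frac{v}{8\pi^2}\Big[\sum_x\sum_{i,j=1}^3C_{ij}\,\varepsilon_i(x)\varepsilon_j(x)+C_{44}\sum_p(\gamma_p-2\pi n_p)^2\Big], \tag{2}
\]
\[
\varepsilon_i(x)=\theta_i(x)-\theta_i(x-{\bf e}_i)-2\pi n_i(x),\qquad \gamma_p=\nabla_i\theta_j(x)+\nabla_j\theta_i(x). \tag{3}
\]
Here $p=(x,i<j)$ runs over the plaquettes and $\nabla_i$ is the forward difference. The matrix $C_{ij}$ has $C_{11}$ on the diagonal and $C_{12}$ elsewhere. Its inverse is $D/Y$, where $D$ has 1 on the diagonal and $-\nu$ elsewhere. This defines the Young modulus $Y$ and the Poisson ratio $\nu$ along a cube axis. We fix any stable value $-1<\nu<1/2$.

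The partition function is the integral of $e^{-H/k_BT}$ over all angles, summed over all integers $n_i,n_p$. These integers describe slipped surfaces, whose boundaries are the dislocations. Integrating out the displacements gives the long-range elastic interaction between the dislocations, the anisotropic lattice counterpart of the Blin potential \cite{Kl}. All Burgers vectors, junctions and densities are allowed. Networks that differ by a stress-free network are counted once.

We use the dimensionless variables
\[
s=\frac{2\pi^2k_BT}{C_{44}v},\qquad q=e^{-s},\qquad \ell=\frac{Yv}{4\pi^2k_BT}=\frac{\xi}{s},\qquad g=q\ell. \tag{4}
\]
Summing over $n_i$ and integrating over $\theta_i$ amounts to integrating $\varepsilon_i$ over the real line. Let $\langle\cdot\rangle_0$ denote the average in which the boundary angles are uniform and the vectors $\varepsilon(x)$ are independent Gaussians with covariance $D/\ell$. Along a row of atoms in direction $i$, the angle $\theta_i$ is then a random walk that loses its memory after a number of steps of order $\ell$.

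Poisson summation over $n_p$ gives the free energy per atom as $-k_BT(3\ln T+{\rm const}+\phi)$, where
\[
\phi=\lim_{N\to\infty}\frac1{N^3}\ln\Big\langle e^{U_{\rm ext}}\prod_pw(\gamma_p)\Big\rangle_0,\qquad w(\gamma)=\sum_{j\in\mathbb Z}q^{j^2}e^{ij\gamma}. \tag{5}
\]
The limit exists because, in terms of the angles, the interaction is bounded and of finite range. To probe translational and orientational order we have inserted two fields $h,\kappa\ge0$:
\[
U_{\rm ext}=\frac1\ell\sum_x\Big[h\sum_i\cos\theta_i(x)+2\kappa\sum_{i\ne j}\cos\nabla_j\theta_i(x)\Big]. \tag{6}
\]
They vanish in the physical model. Below, $\ell$ is large. Unless stated otherwise, the constants in $O(\cdot)$ depend only on $\nu$ and on upper bounds for $g,h,\kappa$.

We first need two Gaussian inequalities, of a kind familiar from Coulomb gases and lattice sums \cite{FP}. Call $U$ {\it ferromagnetic} if it is a sum, with nonnegative coefficients, of cosines of integer combinations of the angles. The average of $e^U$ over the boundary angles is then a positive function $F(\varepsilon)=\sum_kF_ke^{ik\cdot\varepsilon}$ with all $F_k\ge0$. If the Gaussians have covariance $\Sigma$ and $X=u\cdot\varepsilon$, then
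\[
\langle X^2e^{ik\cdot\varepsilon}\rangle_0=\big[u\cdot\Sigma u-(u\cdot\Sigma k)^2\big]e^{-k\cdot\Sigma k/2}.
\]
Weighting the average by $e^U$ can therefore only lower $\langle X^2\rangle$. Now suppose that $U$ and $U'$ are ferromagnetic and that $|U-U'|\le c_0+\sum_jc_j|X_j|$, with $c_j\ge0$ and each $X_j$ linear in $\varepsilon$. Jensen's inequality, applied in both directions, gives
\[
\big|\ln\langle e^U\rangle_0-\ln\langle e^{U'}\rangle_0\big|\le c_0+\sum_jc_j\langle X_j^2\rangle_0^{1/2}. \tag{7}
\]

Next, $\langle F\rangle_\Sigma=\sum_kF_ke^{-k\cdot\Sigma k/2}$ decreases with $\Sigma$, whereas $(\det\Sigma)^{1/2}\langle F\rangle_\Sigma$ increases with $\Sigma$ because $F\ge0$. Hence, for $\Sigma_-\le\Sigma\le\Sigma_+$,
\[
0\le\ln\langle F\rangle_\Sigma-\ln\langle F\rangle_{\Sigma_+}\le\frac12\ln\frac{\det\Sigma_+}{\det\Sigma_-}. \tag{8}
\]

The third inequality concerns quantum rotors, which will describe a bundle of parallel rows. Let $\vartheta_\alpha$ be angles on an $r\times r$ square array, and let ${\cal E}[V]$ be the largest eigenvalue of $\frac12\sum_\alpha\partial^2/\partial\vartheta_\alpha^2+V(\vartheta)$. For $K\ge0$ define
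\[
V_K=2K\sum_{\langle\alpha\beta\rangle}\cos(\vartheta_\alpha-\vartheta_\beta)+h\sum_\alpha\cos\vartheta_\alpha,\qquad E(K,h)=\lim_{r\to\infty}\frac{{\cal E}[V_K]}{r^2}. \tag{9}
\]
Removing a bond changes ${\cal E}$ by at most $2K$. So the limit exists, is the same on a torus, and satisfies
\[
{\cal E}[V_K]\ge r^2E(K,h)-4Kr. \tag{10}
\]
The function $E$ is jointly convex, $E(0,0)=0$, and its slope in $K$ is at most 4.

Ginibre's inequality \cite{Gin}, which carries over to rotors by the Trotter formula, states that the ground-state average of $\cos(\vartheta_\alpha-\vartheta_\beta)$ is nonnegative and increases with every ferromagnetic coupling. Let $m_\infty(K)$ be its limit in growing squares at uniform coupling $K$. Then $E(K,h)-E(0,h)=4\int_0^Km_\infty(u)\,du$.

Now give each bond its own coupling $K_{\alpha\beta}\ge0$, and switch the couplings on along the path $\min(K_{\alpha\beta},u)$. At stage $u$ every bond average is at most $m_\infty(u)$. Integration over $u$ shows that the resulting potential $V$ obeys
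\[
{\cal E}[V]\le r^2E(0,h)+\frac12\sum_{\langle\alpha\beta\rangle}\big[E(K_{\alpha\beta},h)-E(0,h)\big]. \tag{11}
\]

\section{Free energy of the interacting ensemble}

Write $P[U]=\lim_{N\to\infty}\ell N^{-3}\ln\langle e^U\rangle_0$. Since $\ln w=2q\cos\gamma+O(q^2)$ and $q=g/\ell$, we have $\ell\phi=P[U]+O(1/\ell)$, where
\[
U=U_{\rm ext}+\frac{2g}{\ell}\sum_p\cos\gamma_p .
\]

Divide the lattice into cubes $Q$ of side $r$, with $1\ll r\ll\ell$ and $N$ a multiple of $r$. Let $\vartheta^{Q,i}$ be the $r\times r$ array of values of $\theta_i$ just before the rows in direction $i$ enter $Q$. We delete from $U$ the terms that straddle two cubes, which are a fraction $O(1/r)$ of the total. In the remaining terms we replace each $\theta_i(x)$ by the entrance value on its row. The two values differ by a Gaussian of variance at most $r/\ell$.

Each array has $2r$ lines, $r$ in either direction. For a line $L$ define
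\[
A_L=\sum_{\langle\alpha\beta\rangle\subset L}e^{i(\vartheta_\beta-\vartheta_\alpha)},
\]
with $\beta$ ahead of $\alpha$. Consider a lattice plane $x_3={\rm const}$ of $Q$. After the replacement, $\nabla_2\theta_1$ depends only on $x_2$ and $\nabla_1\theta_2$ only on $x_1$. The sum of $\cos\gamma_p$ over this plane therefore factorizes into ${\rm Re}\,A_LA_{L'}$, where $L$ and $L'$ are the lines of $\vartheta^{Q,1}$ and $\vartheta^{Q,2}$ at height $x_3$. The same happens in all $3r$ planes of $Q$, and each line belongs to exactly one plane. Thus $U$ becomes
\[
U'=\frac1\ell\sum_Q\Big[2g\sum_{\rm planes}{\rm Re}\,A_LA_{L'}+r\sum_iV_\kappa(\vartheta^{Q,i})\Big]. \tag{12}
\]
Both $U$ and $U'$ are ferromagnetic, so Eq.\ (7) gives $P[U]=P[U']+O(1/r+\sqrt{r/\ell}\,)$.

We next remove the Poisson ratio. The function $U'$ depends on the Gaussians only through their sums along the $3r^2$ row segments of each cube, and different cubes are independent. Write the covariance of these sums in one cube as $(r/\ell)\,\Gamma$. The matrix $\Gamma$ is the compression of $D\otimes1$ to strain fields that are constant along their rows. Its eigenvalues therefore lie between
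\[
\lambda_-=\min(1+\nu,1-2\nu)\le1\qquad{\rm and}\qquad\lambda_+=\max(1+\nu,1-2\nu)\ge1.
\]

The entries of $\Gamma-1$ are $-\nu/r$ for two segments that cross, and zero otherwise. So $\Gamma-1$ annihilates any triple of arrays whose sums along all lines vanish. Let $\Pi$ project on the orthogonal complement of that subspace; its rank is less than $6r$. Both $\Gamma$ and 1 lie between $1-\Pi+\lambda_-\Pi$ and $1-\Pi+\lambda_+\Pi$. By Eq.\ (8), setting $\nu=0$ changes $\ln\langle e^{U'}\rangle_0$ by at most $3r\ln(\lambda_+/\lambda_-)$ per cube. Hence
\[
\ell\phi=P[U']_{\nu=0}+O\Big(\frac1r+\sqrt{\frac r\ell}+\frac\ell{r^2}\Big). \tag{13}
\]

At $\nu=0$ the rows are independent Brownian motions in the ``time'' $x_i/\ell$. They form $3N^2/r^2$ bundles of cross-section $r\times r$. Let $V$ be ferromagnetic with $\partial V/\partial\vartheta_\alpha=O(1)$, and put $U_V=(r/\ell)\sum_{Q,i}V(\vartheta^{Q,i})$. On each bundle this is a Riemann sum for the integral of $V$ over a time $N/\ell$. We apply Eq.\ (7) to ever finer Riemann sums to pass to the integral. The Feynman--Kac formula then gives
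\[
P[U_V]=\frac3{r^2}\,{\cal E}[V]+O\big(\sqrt{r/\ell}\,\big). \tag{14}
\]
It remains to bound $P[U']$ from both sides by quantities of this form.

For the lower bound fix $0\le m\le1$ and take $V=V_{\kappa+gm}$. Then
\[
U'-U_V=\frac{2g}\ell\sum_Q\sum_{\rm planes}\big[{\rm Re}\,(A_L-rm)(A_{L'}-rm)-r^2m^2\big].
\]
In the average weighted by $e^{U_V}$ the bundles are independent, and $\langle A_L\rangle$ is real by the symmetry $\vartheta\to-\vartheta$. Far from the ends of a bundle, the distribution of its array tends to a unique limit by the Perron--Frobenius theorem. This limit has the symmetry of the square, and $L$ and $L'$ occupy equivalent positions in their arrays. As $N\to\infty$, the first term in the bracket thus averages to $(\langle A_L\rangle-rm)^2\ge0$. Jensen's inequality and Eqs.\ (10) and (14) give
\[
P[U']\ge3\big[E(\kappa+gm,h)-2gm^2\big]-O\big(1/r+\sqrt{r/\ell}\,\big). \tag{15}
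\]
Values $m>1$ do not increase the bracket, because the slope of $E$ is at most 4.

For the upper bound we use $2\,{\rm Re}\,A_LA_{L'}\le|A_L|^2+|A_{L'}|^2$. This gives $U'\le U_V$ with
\[
V=V_\kappa+\frac gr\sum_L|A_L|^2, \tag{16}
\]
to which Eq.\ (14) applies. We linearize $V$ by the standard IMS localization \cite{CFKS}. For $\zeta\in\mathbb C^{2r}$ let
\[
\chi_\zeta(\vartheta)=\prod_L(\pi r)^{-1/2}e^{-|A_L-\zeta_L|^2/2r}.
\]
Then $\int\chi_\zeta^2\,d\zeta=1$ and $\int|A_L-\zeta_L|^2\chi_\zeta^2\,d\zeta=r$. Since $|\nabla A_L|^2\le4r$, we also have $\int|\nabla\chi_\zeta|^2d\zeta=\sum_L|\nabla A_L|^2/2r\le4r$. For the normalized top eigenfunction $\Psi$ it follows that
\[
\int\|\nabla(\chi_\zeta\Psi)\|^2\,d\zeta\le\|\nabla\Psi\|^2+4r. \tag{17}
\]
We substitute $|A_L|^2=2\,{\rm Re}\,\bar\zeta_LA_L-|\zeta_L|^2+|A_L-\zeta_L|^2$ and apply the variational principle to each $\chi_\zeta\Psi$. The result is
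\[
{\cal E}[V]\le\sup_\zeta\Big\{{\cal E}\Big[V_\kappa+\frac{2g}r\sum_L{\rm Re}\,\bar\zeta_LA_L\Big]-\frac gr\sum_L|\zeta_L|^2\Big\}+2(1+g)r .
\]

On the right, the bonds of line $L$ carry the complex coupling $\kappa+g\bar\zeta_L/r$. In the angular-momentum basis the couplings are off-diagonal matrix elements. So ${\cal E}$ can only increase if we replace them by $\kappa+gm_L$, where $m_L=|\zeta_L|/r$. We now apply Eq.\ (11). There are $2r$ lines, each with fewer than $r$ bonds, and $E(K,h)\ge E(0,h)$. Therefore
\[
{\cal E}[V]\le\sup_{\{m_L\}}\frac r2\sum_L\big[E(\kappa+gm_L,h)-2gm_L^2\big]+2(1+g)r. \tag{18}
\]

Inserted into Eq.\ (14), this matches the lower bound (15). We choose $r$ to be the integer part of $\ell^{3/5}$ in Eq.\ (13), and obtain the free energy of the interacting ensemble:
\[
\ell\phi=\psi(g,h,\kappa)+O(\ell^{-1/5}),\qquad \psi=3\max_{m\ge0}\big[E(\kappa+gm,h)-2gm^2\big]. \tag{19}
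\]
The error is uniform on bounded ranges of $g$. In particular, Eq.\ (19) holds through the transition.

\section{Melting relation}

In this section $h=\kappa=0$, and we write $E(K)$ and $\psi(g)$. The function $E$ is not known in closed form, but explicit bounds suffice to determine the nature of the transition.

The choice $m=0$ in Eq.\ (19) shows that $\psi\ge0$. Suppose that $m>0$ is a maximizer, and put $K=gm$. The convex function $E$ is touched from above by a parabola at $K$, so it is differentiable there, with $E'(K)=4m$. Consider the rotor ground state $\Psi>0$ at this coupling, on an $n\times n$ torus with $n$ even. As $n\to\infty$, its bond average $\langle\cos(\vartheta_\alpha-\vartheta_\beta)\rangle$ tends to $m$, and its kinetic energy per site tends to $t=4Km-E(K)$. Hence
\[
0\le\psi(g)/3=2gm^2-t. \tag{20}
\]
Using the same $m$ at another value $g'$, and the convexity of $E$, we find
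\[
\psi(g')\ge\psi(g)+6m^2(g'-g). \tag{21}
\]
This also holds when the maximizer is $m=0$. So $\psi$ is convex and nondecreasing, $6m^2$ is a slope of $\psi$, and the maximizers increase with $g$. We define $g_m$ as the largest $g$ for which $\psi(g)=0$.

Two lattice integrals will be needed. Let $\eta_k=(\cos k_1+\cos k_2)/2$, and let a bar denote the average over the Brillouin zone. With $p_j=4^{-j}\binom{2j}{j}$ one has $\overline{\eta^{2j}}=p_j^2$, so that
\[
a\equiv\overline{(1-\eta)^{1/2}}=1-\sum_{j\ge1}\frac{p_{2j}\,p_j^2}{4j-1},\qquad a'\equiv\overline{(1-\eta)^{-1/2}}=1+\sum_{j\ge1}p_{2j}\,p_j^2. \tag{22}
\]
The first five terms of the two sums add up to 0.04029 and 0.17959. Bounding the tails with $p_j\le(\pi j)^{-1/2}$ gives $0.917<a^2<0.922$ and $a'<1.29$.

An upper bound on $g_m$ follows from a harmonic trial state. Take a real Gaussian field whose mode $k\ne0$ has variance $(1-\eta_k)^{-1/2}/2a$. Add a uniform global angle, reduce modulo $2\pi$, and use the square root of the resulting density $\varrho$ as the wave function. For large $n$ its bond average is $e^{-1/2}$. Its kinetic energy is $\frac18\int|\nabla\varrho|^2/\varrho$. This functional is convex and homogeneous in $\varrho$, so it is not increased by the reduction modulo $2\pi$. It is therefore at most the Gaussian value, $a^2/4$ per site. With $m=e^{-1/2}$ in Eq.\ (19) we get
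\[
\frac{\psi(g)}3\ge\frac{2g}e-\frac{a^2}4,\qquad{\rm so\ that}\qquad g_m\le\frac{ea^2}8<0.314. \tag{23}
\]

We now show that small nonzero values of $m$ cost too much kinetic energy to satisfy Eq.\ (20) at such $g$. Fix all angles but one in $\Psi$, and let $f(\vartheta)=\sum_jf_je^{ij\vartheta}$ be the resulting normalized function of that angle. Put $J=\sum_jj^2|f_j|^2$ and $p=|f_0|^2$. Let $\mu$ be the average of $S_\alpha\equiv e^{i\vartheta_\alpha}$ in the state $f$. Then $|\mu|\le\sum_{j\ne0}|f_j||f_{j-{\rm sgn}\,j}|$. The Schwarz inequality, with weights 1 and $j^2$ respectively, gives the first two of the bounds
\[
|\mu|^2\le1-p^2,\qquad|\mu|^2\le J\,\frac{1+7p}4,\qquad|\mu|^2\le4J(1-|\mu|^2). \tag{24}
\]
The third is the uncertainty relation for an angle \cite{CN}. To obtain it, rotate so that $\mu\ge0$. Integration by parts then gives $\mu^2\le4J\langle\sin^2\vartheta\rangle$, and $\langle\sin^2\vartheta\rangle\le1-\mu^2$.

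We eliminate $p$ and average over the other angles. The kinetic energy per site is $t=\langle J\rangle/2$. With $y=\langle|\mu|^2\rangle$ we find
\[
t\ge\tau(y)\equiv\frac{2y}{1+7\sqrt{1-y}}\ge\frac y4,\qquad t\ge\frac y{8(1-y)}, \tag{25}
\]
by Jensen's inequality, since both functions of $y$ are convex. They are also increasing.

To relate $y$ to $m$ we use Kolmogorov's linear interpolation formula. The quantity $1-y=\langle|S_\alpha-\mu|^2\rangle$ is the least mean-square error with which $S_\alpha$ can be predicted from the other angles. Let $G_k>0$ be the Fourier transform of $\langle\bar S_\alpha S_\beta\rangle$, so that $\overline G=1$ and $\overline{\eta G}=m$. Apply to $S$ the Fourier multiplier $G_k^{-1}/\,\overline{G^{-1}}$. The result at site $\alpha$ is $S_\alpha$ minus a combination of the other $S_\beta$, and its mean square is $1/\,\overline{G^{-1}}$. By the Schwarz inequality, for $0\le\lambda\le1$,
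\[
1-y\le\frac1{\overline{G^{-1}}}\le\frac{1-\lambda m}{\Big(\,\overline{(1-\lambda\eta)^{1/2}}\,\Big)^2}. \tag{26}
\]

For $m\le1/4$ we take $\lambda=4m$. The series in Eq.\ (22) shows that the denominator is at least $1-2(1-a)\lambda^2\ge1-0.085\lambda^2$. Hence $y\ge2.64\,m^2$ and $t\ge0.66\,m^2$.

For $m\ge1/4$ we take $\lambda=1$, which gives $y\ge y_0(m)\equiv(m-0.083)/0.917$. The function $\tau(y_0(m))$ is convex, so each of its tangents is a lower bound on $t$ for all such $m$. Rows 2--4 of Table 1 list the tangents at $m=0.42$, 0.55 and 0.68, with coefficients rounded down. A linear function minus a positive multiple of $m^2$ is concave, so the last column needs to be checked only at the ends of each range. Row 5 is the second bound in Eq.\ (25). It needs to be checked only at $m=0.77$, because $m^2(1-m)$ decreases beyond that point.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
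range of $m$ & lower bound on $t$ & $t/2m^2$ exceeds\\
\hline
$0<m\le0.25$ & $0.66\,m^2$ & 0.314\\
$0.25\le m\le0.42$ & $0.4139\,m-0.0620$ & 0.314\\
$0.42\le m\le0.62$ & $0.5286\,m-0.1183$ & 0.270\\
$0.62\le m\le0.77$ & $0.7437\,m-0.2523$ & 0.270\\
$0.77\le m<1$ & $(m-0.083)/[8(1-m)]$ & 0.314\\
\hline
\end{tabular}
\end{center}
Table 1. Lower bounds on the kinetic energy per rotor at bond average $m$.
\bigskip

By Eq.\ (20), a nonzero maximizer must have $t/2m^2\le g$. Table 1 shows that there is none for $g\le0.27$, and that for $g\le0.314$ any nonzero maximizer lies between 0.42 and 0.77. For $g>g_m$ all maximizers are nonzero. As $g$ decreases to $g_m<0.314$, they decrease to a limit $m_*$. Therefore
\[
\begin{gathered}
0.27\le g_m<0.314,\qquad0.42\le m_*\le0.77,\\
\psi(g)=0\ \ {\rm for}\ g\le g_m,\qquad\psi'(g_m+0)=6m_*^2>1.
\end{gathered} \tag{27}
\]
The limiting free energy has a corner at $g_m$, so the transition is of first order.

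By Eq.\ (4), $g=\xi e^{-s}/s$ is a strictly decreasing function of temperature. It equals $g_m$ at $s_m=W(\xi/g_m)$, where the Lambert function $W$ is the inverse of $s\mapsto se^s$. At this point $\ell$ equals $\ell_m\equiv\xi/s_m$, which tends to infinity with $\xi$, so Eq.\ (19) applies. We arrive at the melting relation
\[
k_BT_m=\frac{C_{44}v}{2\pi^2}\;W\!\left(\frac Y{2g_mC_{44}}\right). \tag{28}
\]
For large $\xi$ one has $s_m\simeq\ln\xi$. The range of $g_m$ in Eq.\ (27) leaves $s_m$ uncertain by less than $\ln(0.314/0.27)<0.16$, so the resulting relative uncertainty in $T_m$ tends to zero.

\section{Latent heat of fusion}

At $h=\kappa=0$ the potential energy per atom is
\[
u=3k_BT+k_BT\,s\,\frac{d\phi}{ds}. \tag{29}
\]
The first term is smooth, and the latent heat comes from the second. To control the derivative we use convexity. When the factors $w$ in Eq.\ (5) are expanded, every nonzero term has the form $e^{-s\,{\rm const}}$ at fixed $\xi$. Hence $\Phi(x)\equiv\ell_m\,\phi(s_m+x)$ is convex in $x$. For $|x|\le1$, Eq.\ (19) gives
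\[
\Phi(x)=\Big(1+\frac x{s_m}\Big)\,\psi\Big(\frac{g_me^{-x}}{1+x/s_m}\Big)+O(\ell_m^{-1/5}). \tag{30}
\]

Let $\delta=\ell_m^{-1/10}$ and $c=6g_mm_*^2$. For $|x|\le2\delta$ and $\xi\to\infty$, Eqs.\ (27) and (30) give $\Phi(x)=c\max(-x,0)+o(\delta)$. The one-sided derivatives of a convex function at $\pm\delta$ lie between its difference quotients over the two adjacent intervals of length $\delta$. Thus $\Phi'(-\delta)\to-c$ and $\Phi'(\delta)\to0$.

It follows that $u-3k_BT$ rises by $c\,k_BT_ms_m/\ell_m$, to leading order, between the temperatures $T_m(1\pm\delta/s_m)$. The relative width of this interval tends to zero. The latent heat per mole is therefore
\[
L_m=c\,\frac{s_m^2}\xi\,RT_m\,[1+o(1)],\qquad0.28<c<1.12, \tag{31}
\]
where the bounds on $c$ follow from Eq.\ (27).

\section{Loss of order at melt}

We still have to show that the transition separates a crystal from a liquid. A nonzero $m$ by itself signals only orientational order, since a rigid rotation shifts $\nabla_j\theta_i$ while a translation does not. The low-temperature phase might thus be the three-dimensional analog of a hexatic \cite{NT}.

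Let $M_{\rm tr}$ be the Bragg amplitude, that is, the thermal and volume average of $\cos\theta_i$, in the vanishing field $(h,\kappa)=(\ell^{-1/10},0)$. Let $M_{\rm or}$ be the average of $\cos\nabla_j\theta_i$, $i\ne j$, at $(h,\kappa)=(0,\ell^{-1/10})$. Both are nonnegative. The function $\ell\phi$ is convex in the fields, and its slopes at these two points are $3M_{\rm tr}$ and $12M_{\rm or}$, respectively.

Consider first $g<g_m$. In any positive translation-invariant rotor state, both $\langle\cos\vartheta_\alpha\rangle$ and the bond average are at most $\langle|\mu|\rangle\le\sqrt y$. Equation (25) holds for such a state, so
\[
E(K,h)\le\max_y\big[(4K+h)\sqrt y-y/4\big]\le(4K+h)^2.
\]
Also $E(g_mm,0)\le2g_mm^2$, because $\psi(g_m)=0$. We write $(\kappa+gm,h)$ as a convex combination of $(g_mm,0)$, with weight $g/g_m$, and $(\kappa,h)/(1-g/g_m)$. The convexity of $E$ then gives
\[
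0\le\psi(g,h,\kappa)\le\frac{3(4\kappa+h)^2}{1-g/g_m}. \tag{32}
\]

Now let $g>g_m$. Every maximizer at zero field has $m\ge m_*\ge0.42$. Equation (20) and the tangent in row 2 of Table 1 give $2Km\ge t\ge0.4139\,m-0.0620$, and hence $K>0.133$.

This coupling is large enough to order the rotors. We use Gaussian domination \cite{FSS}, proved for rotor ground states in ref.\ \cite{WPS}. It states that on an even torus the ground-state energy of
\[
-\frac12\sum_\alpha\frac{\partial^2}{\partial\vartheta_\alpha^2}+K\sum_{\langle\alpha\beta\rangle}|S_\alpha-S_\beta-d_\alpha+d_\beta|^2,
\]
as a function of the real numbers $d_\alpha$, is smallest at $d=0$. Let ${\cal H}$ be this operator at $d=0$ minus its ground-state energy, and let $X_k=n^{-1}\sum_\alpha e^{ik\cdot\alpha}\cos\vartheta_\alpha$. Second-order perturbation theory in $d$ gives, for $k\ne0$,
\[
\langle\bar X_k{\cal H}^{-1}X_k\rangle\le\frac1{16K(1-\eta_k)}.
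\]
In addition, $\langle\bar X_k{\cal H}X_k\rangle=\frac12\langle|\nabla X_k|^2\rangle=\frac12\langle\sin^2\vartheta_\alpha\rangle=\frac14$. Following Kennedy, Lieb and Shastry \cite{KLS}, we combine the two by the Schwarz inequality:
\[
G_k=2\langle|X_k|^2\rangle\le\frac1{4\sqrt{K(1-\eta_k)}}. \tag{33}
\]
Since $\overline G=1$, the total $A=\sum_\alpha S_\alpha$ satisfies
\[
\liminf_{n\to\infty}\frac{\langle|A|^2\rangle}{n^4}\ge1-\frac{a'}{4\sqrt K}>0.115>\frac19 .
\]

Such long-range order implies a linear response to $h$ \cite{KT}. To see this directly, localize $\Psi$ as in Eq.\ (17), now with $\chi_\zeta\propto e^{-|A-\zeta|^2/2n^2}$. Give the normalized state $\chi_\zeta\Psi$ the weight $\|\chi_\zeta\Psi\|^2d\zeta$. The excess energies of these states are nonnegative with mean $1/4$, and the mean of $|A-\zeta|^2$ is $n^2$. Because $|A|\le n^2$, the set $|\zeta|\ge n^2/3$ has weight bounded away from zero. So one of the states has excess energy $O(1)$ and $|\langle A\rangle|\ge n^2/3-O(n)$. After a global rotation it serves as a trial state, giving $E(K,h)\ge E(K,0)+h/3$. Together with $E'(K)=4m$, this yields
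\[
\psi(g,h,0)\ge\psi(g)+h,\qquad\psi(g,0,\kappa)\ge\psi(g)+12m_*\kappa. \tag{34}
\]

Finally, we bound the slopes of $\ell\phi$ by difference quotients over field intervals of length $\ell^{-1/10}$, and use Eqs.\ (19), (32) and (34). At fixed $g\ne g_m$, and up to errors of order $\ell^{-1/10}$,
\[
\begin{array}{lll}
M_{\rm tr}\ge1/3,&M_{\rm or}\ge0.42,&\quad T<T_m,\\[2pt]
M_{\rm tr}=0,&M_{\rm or}=0,&\quad T>T_m.
\end{array} \tag{35}
\]
Both kinds of order drop discontinuously to zero at the temperature (28).

\section{Concluding remarks}

Equation (19) gives the free energy of a dislocation ensemble with the full elastic interaction, on both sides of the melting point. The first-order transition, the melting temperature (28) and the latent heat (31) follow from it without a screening law or a fitted density. Equation (35) excludes, for this model and limit, the intermediate phase contemplated in ref.\ \cite{BPS}.

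The solution also shows that the relations (1) are not universal. As $\xi\to\infty$, the Voigt shear modulus grows like $\xi C_{44}$ and the Reuss modulus tends to $5C_{44}/3$, whereas $T_m$ grows like $C_{44}\ln\xi$. The entropy of melting falls like $(\ln\xi)^2/\xi$, so it is not fixed by the coordination number. If Eq.\ (28) is extrapolated to an isotropic solid with $\nu=0$, where $\xi=1$ and our error bound says nothing, it gives $k_BT_m/Gv$ between 0.054 and 0.059. Equation (1) with $z=6$ gives 0.049.

The derivation of Eq.\ (19) used the shear weight only through $\ln w=2q\cos\gamma+O(q^2)$. It therefore also covers the sinusoidal shear energy $C_{44}v(1-\cos\gamma_p)/4\pi^2$, for which $q=1/4s$. The transition then occurs at the same $g_m$, that is, at
\[
k_BT_m=\frac{v\sqrt{YC_{44}}}{4\pi^2\sqrt{2g_m}}.
\]
In a strongly anisotropic crystal, $T_m$ thus depends on the force law in the dislocation core as well as on the elastic constants.

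The results have two limitations. First, the strict singularity is established for $\xi\to\infty$. At large finite $\xi$ we have shown that the latent heat is absorbed in a narrow temperature interval, but not that the energy is discontinuous, and order has been detected with a weak field. Second, the model is a simple cubic crystal at fixed volume with constant moduli. We have made no comparison with experiment, and Eq.\ (28) does not replace Eq.\ (1) as a description of the close-packed and bcc elements. The interacting problem for those lattices remains open.

\end{document}
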